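\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\calo{\mathcal O}
\newcommand\call{\mathcal L}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Four unexpected surfaces singular on lines]{Four unexpected surfaces singular on lines in $\P^3$: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14N05}

\begin{abstract}
Dumnicki, Harbourne, Ro\'e, Szemberg and Tutaj-Gasi\'nska found four linear systems of surfaces in $\P^3$, with assigned multiplicities along general lines, which have negative virtual dimension and yet exactly one member. We give a short self-contained proof of their theorem. One system is handled by a bigrading, and the other three by restriction to the quadric through three of the lines. No Cremona transformation of $\P^3$, collision of lines or machine computation is needed.
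\end{abstract}

\maketitle

\section{Introduction}

The interpolation problem asks how many hypersurfaces of a given degree have prescribed multiplicities along general linear subspaces. For lines of multiplicity one in $\P^3$, Hartshorne and Hirschowitz \cite{HH} showed that counting conditions gives the right answer. For higher multiplicities it need not, and the resulting surfaces are called \emph{unexpected}; see \cite{HMN} for a survey.

Dumnicki, Harbourne, Ro\'e, Szemberg and Tutaj-Gasi\'nska \cite{DHRST} exhibited four linear systems consisting of a single unexpected surface. Further examples were derived from these in \cite{HMT}. The proof in \cite{DHRST}, the only one we know, uses the cubo-cubic Cremona transformation, Todd's transformation of degree $19$ \cite{Todd}, and the quartic threefold studied by Vazzana \cite{Vaz}. Its uniqueness statements come from three degenerations in which lines collide, together with a Tor computation controlling the limits and results from \cite{HH} and \cite{Len}.

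In this note we prove the same statement, Theorem \ref{thm:main} below, directly. The tools are B\'ezout's theorem, semicontinuity, Zariski's main theorem and the equation of the secant variety of a rational normal quartic.

Several ingredients have earlier sources. The construction of the surface C) from that secant variety is taken from \cite{DHRST}. The quartic threefold of Proposition \ref{prop:quartic} is classical \cite{Todd,Vaz}, and we prove what we need about it. Guardo, Harbourne and Van Tuyl \cite{GHVT} treat lines with two common transversals as points of $\P^1\times\P^1$. Lemma \ref{lem:blocks} is a variant of Dumnicki's diagram cutting \cite{Dum}. Quadrics through three of the lines are used as fixed components in \cite{DPU} and \cite{DHRST}.

\section{Notation and conventions}

We work over $\C$. Given general lines $l_1,\dots,l_s\subset\P^3$, let $\call_d(m_1,\dots,m_s)$ be the vector space of forms of degree $d$ with multiplicity at least $m_i$ along $l_i$. An entry $m^{\times n}$ stands for $m$ repeated $n$ times. The \emph{virtual dimension} of this system is
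\[
\binom{d+3}{3}-\frac16\sum_{i}m_i(m_i+1)(3d+5-2m_i).
\]
The system is \emph{special} if its dimension exceeds both $0$ and the virtual dimension. We write $Q_{ijk}=\{q_{ijk}=0\}$ for the smooth quadric containing $l_i,l_j,l_k$.

\section{A reason for speciality}

\begin{example}[Four lines]\label{ex:four}
The lines $l_1,\dots,l_4$ have two skew transversals. Choose coordinates $x=(x_0,x_1)$, $y=(y_0,y_1)$ in which these are $\{x=0\}$ and $\{y=0\}$. Then $l_i=\{a_i(x)=b_i(y)=0\}$ for linear forms $a_i,b_i$, and the same equations define four general points $P_i\in\P^1\times\P^1$. The ideals $(a_i,b_i)^m$ are bigraded. Hence
\[
U=\call_4(1^{\times4})=\bigoplus_k U_k,\qquad V=\call_{10}(3^{\times4})=\bigoplus_k V_k,
\]
where $U_k$ consists of the forms of bidegree $(k,4-k)$ vanishing at the $P_i$, and $V_k$ of those of bidegree $(k,10-k)$ with triple points at the $P_i$. Counting conditions in each bidegree gives
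\begin{equation}\label{eq:lower}
\begin{aligned}
\dim U_0,\dots,\dim U_4&\geq 1,\,4,\,5,\,4,\,1,\\
\dim V_2,\dots,\dim V_8&\geq 3,\,8,\,11,\,12,\,11,\,8,\,3.
\end{aligned}
\end{equation}
So $\dim V\geq56$, although the virtual dimension of $V$ is $54$.
\end{example}

This example accounts for the first entry in the following list.

\begin{theorem}[{\cite[Theorem 3.3]{DHRST}}]\label{thm:main}
Each of the following systems is special and has dimension $1$:
\begin{itemize}
\item[A)] $\call_{10}(3^{\times4},1^{\times5})$;
\item[B)] $\call_{12}(4,3^{\times5})$;
\item[C)] $\call_{12}(3^{\times6},2)$;
\item[D)] $\call_{20}(6^{\times5},1)$.
\end{itemize}
\end{theorem}

The virtual dimensions are $-1,-5,-2,-105$, so only the dimension has to be computed. We treat A) in Section \ref{sec:four}, B) and C) in Section \ref{sec:BC}, and D) in Section \ref{sec:D}.

\begin{remark}
The paper \cite{DHRST} also discusses the irreducibility and birational type of these surfaces, and Waldschmidt constants. Those questions lie outside Theorem \ref{thm:main} and are not treated here.
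\end{remark}

\section{Four general lines}\label{sec:four}

We keep the notation of Example \ref{ex:four}, with coordinates chosen so that no $P_i$ lies on the diagonal $\delta=x_0y_1-x_1y_0=0$. Let $\lambda$ be the line $\{x=y\}$. A bihomogeneous form vanishes on $\lambda$ exactly when it is divisible by $\delta$.

\subsection{Cutting into blocks}

\begin{lemma}\label{lem:blocks}
Let $W=\bigoplus W_k$ be a space of forms of degree $d$, with $W_k$ of bidegree $(k,d-k)$. Group the $W_k$ into $n$ blocks of consecutive pieces. If each block restricts onto $H^0(\calo_\lambda(d))$, then $n$ general lines impose $n(d+1)$ independent conditions on $W$.
\end{lemma}

\begin{proof}
Number the blocks by increasing $k$, and choose in each of them $d+1$ bihomogeneous forms restricting to a basis on $\lambda$. Restrict all these forms to the lines $\{x=c_iy\}$, $i=1,\dots,n$. This gives a square matrix of size $n(d+1)$. Expand its determinant by Laplace's rule, as a sum over the ways of assigning $d+1$ forms to each line.

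Since $F(cy,y)=c^kF(y,y)$ for $F\in W_k$, each term is a multiple of a monomial in the $c_i$. The exponent of $c_i$ is the total $x$-degree of the forms assigned to the $i$-th line. Assigning the $i$-th block to the $i$-th line gives a nonzero term, and every other assignment has a lexicographically larger exponent. So the determinant is not identically zero, and semicontinuity applies.
\end{proof}

\begin{lemma}\label{lem:seven}
The spaces $U_0\oplus U_1$, $U_2$ and $U_3\oplus U_4$ restrict isomorphically to $H^0(\calo_\lambda(4))$. Consequently $\call_4(1^{\times7})=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower} it suffices to check injectivity. Suppose that $F_0+F_1\in U_0\oplus U_1$ vanishes on $\lambda$. The form $F_0$ is a multiple of $b_1b_2b_3b_4$. Hence on the fibre $\{b_i=0\}$ the form $F_1$ vanishes at the diagonal point as well as at $P_i$. Being linear in $x$, it is divisible by every $b_i$. Its degree in $y$ is $3$, so $F_1=0$, and then $F_0=0$. The space $U_3\oplus U_4$ is symmetric. A nonzero element of $U_2$ divisible by $\delta$ would give a curve of bidegree $(1,1)$ through four general points, which is impossible.

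Thus $\dim U=15$, and Lemma \ref{lem:blocks} gives the last claim.
\end{proof}

\subsection{First part of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main} A)]
The curves of bidegree $(1,2)$ through the $P_i$ form a pencil $\langle u,v\rangle$, with irreducible general member and no further base point. By B\'ezout's theorem for this pencil and its mirror image, a curve of bidegree $(a,b)$ with triple points at the $P_i$ satisfies
\begin{equation}\label{eq:bezout}
2a+b\geq12,\qquad a+2b\geq12.
\end{equation}
In particular $V_0=V_1=V_9=V_{10}=0$. Consider the five blocks
\[
V_2\oplus V_3,\qquad V_4,\qquad V_5,\qquad V_6,\qquad V_7\oplus V_8.
\]

Let $k\in\{2,3\}$. A curve in $V_k$ has intersection number $k+10$ with the pencil, and the $P_i$ absorb $12$. So $k-1$ more points on an irreducible member force that member to split off. As $k+1$ members cannot split off, $\dim V_k\leq(k-1)(k+1)$. Hence $\dim(V_2\oplus V_3)=11$. This block contains $\langle u^2,uv,v^2\rangle\cdot(U_0\oplus U_1)$. On $\lambda$ the forms $u,v$ are coprime binary cubics, so their ideal contains all binary forms of degree at least $5$. Using this in degrees $10$ and $7$, and then Lemma \ref{lem:seven}, we see that the block restricts onto $H^0(\calo_\lambda(10))$. The last block is symmetric.

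Let $k\in\{4,5,6\}$. An element of $V_k$ vanishing on $\lambda$ is $\delta G$, where $G$ has bidegree $(k-1,9-k)$ and triple points at the $P_i$. For $k=4,6$ this forces $G=0$, by \eqref{eq:bezout}. For $k=5$, $G$ contains each of the four $(1,1)$-curves through three of the $P_i$, because $8<9$. So $G$ is unique up to a scalar. By \eqref{eq:lower}, the spaces $V_4,V_5,V_6$ therefore have dimensions $11,12,11$ and restrict onto $H^0(\calo_\lambda(10))$.

Thus $\dim V=56$, and by Lemma \ref{lem:blocks} five general lines impose exactly $55$ conditions on $V$.
\end{proof}

\section{Six general lines}

Let $X$ be the blowup of $\P^3$ along $l_1,\dots,l_6$, with plane class $H$ and exceptional divisors $E_i$. Let $Q,Q'\subset X$ be the strict transforms of $Q_{123}$ and $Q_{456}$.

\subsection{Restriction to a quadric}

The surface $Q$ is $Q_{123}$ blown up at the six general points where it meets $l_4,l_5,l_6$. Call the exceptional curves $e_1,\dots,e_6$, in this order. Let $g$ be the class of the ruling containing $l_1,l_2,l_3$, and $f$ that of the other ruling. Put
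\[
r=3f+g-\sum e_j,\qquad t_j=f-e_j.
\]
Primed letters denote the corresponding objects on $Q'$.

\begin{lemma}\label{lem:quadric}
The system $|r|$ is a base point free pencil, and $|f|$, $|r|$ define a birational morphism $Q\to\P^1\times\P^1$ contracting the curves $t_j$. Hence for $a,b\geq-1$ and $c_j\geq0$,
\[
H^0\Bigl(af+br+\sum c_jt_j\Bigr)\cong\Sym^aH^0(f)\otimes\Sym^bH^0(r)
\]
has dimension $(a+1)(b+1)$.
\end{lemma}

\begin{proof}
We have $h^0(r)\geq8-6=2$. The system contains an irreducible curve, namely the graph of a rational function of degree $3$ through the six points. Since $r^2=0$, it is a free pencil. The rest follows from $f\cdot r=1$ and $f\cdot t_j=r\cdot t_j=0$.
\end{proof}

For $D=dH-\sum m_iE_i$ put $\mu=m_1+m_2+m_3$ and $\mu'=m_4+m_5+m_6$, and let $(n_1,\dots,n_6)=(m_4,m_4,m_5,m_5,m_6,m_6)$. Then $D|_Q=df+(d-\mu)g-\sum n_je_j$, that is,
\begin{equation}\label{eq:restr}
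D|_Q=(4d-3\mu-2\mu')f+(d-\mu)r+\sum(n_j-d+\mu)t_j.
\end{equation}

\begin{lemma}\label{lem:split}
{\rm(a)} If $4d<3\mu+2\mu'$, then $q_{123}$ divides every element of $\call_d(m_1,\dots,m_6)$. The same holds after permuting the lines.

{\rm(b)} If $m+n=4$, then $\call_{10}(3^{\times4},m,n)=0$.
\end{lemma}

\begin{proof}
In (a) we have $D\cdot r<0$ with $r$ nef, so $D|_Q$ has no sections. In (b), part (a) applies to any three of the four triple lines, since $40<27+14$. Dividing by these four quadrics leaves a quadratic form with multiplicities $m,n$ along two skew lines. It vanishes on every line joining them, so it is zero.
\end{proof}

The quadrics $Q_{123}$ and $Q_{456}$ are general, so $\Gamma=Q\cap Q'$ is a smooth elliptic quartic. On $\Gamma$ we have $f+g\sim f'+g'$ and $\sum e_j\sim3g'$. Setting $\varepsilon=f-g'\sim f'-g$ on $\Gamma$, we get
\begin{equation}\label{eq:eps}
r\sim f'+2\varepsilon\quad\text{and, symmetrically,}\quad r'\sim f+2\varepsilon.
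\end{equation}

\begin{lemma}\label{lem:general}
On $\Gamma$ we have $f\not\sim f'$ and $2\varepsilon\not\sim0$.
\end{lemma}

\begin{proof}
Keep $Q_{456}$ and $\Gamma$ fixed, and move $Q_{123}$ in the pencil of quadrics through $\Gamma$. The class $f$ on $\Gamma$ determines $Q_{123}$, as the union of the lines spanned by its divisors. The two conditions exclude at most five classes, hence finitely many quadrics.
\end{proof}

\subsection{The anticanonical quartic}

Let $M=4H-\sum E_i\sim Q+Q'$.

\begin{proposition}\label{prop:quartic}
The system $|M|$ defines a morphism $\varphi$ from $X$ onto a quartic hypersurface $Y\subset\P^4$, with the following properties.
\begin{itemize}
\item[(a)] Pullback by $\varphi$ is an isomorphism from the space of cubic forms on $\P^4$ to $\call_{12}(3^{\times6})$.
\item[(b)] Outside a closed set of dimension at most $1$, the map $\varphi$ is an isomorphism onto an open subset of $Y$.
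\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:restr} we have
\[
kM|_{Q'}=k(f'+r'),\qquad (kM-Q')|_Q=(k-2)(f+r)+\sum t_j.
\]
Restricting first to $Q'$ and then to $Q$, Lemma \ref{lem:quadric} gives, for $k\geq1$,
\[
h^0(kM)\leq(k+1)^2+(k-1)^2+h^0((k-1)M).
\]
By induction,
\begin{equation}\label{eq:hilb}
h^0(kM)\leq\binom{k+4}{4}-\binom{k}{4}.
\end{equation}
As $h^0(M)\geq35-30=5$, equality holds for $k=1$. So $H^0(M)$ restricts onto $H^0(Q',f'+r')$, and by symmetry onto $H^0(Q,f+r)$. Since $Q+Q'\in|M|$, the system $|M|$ is base point free, and $\varphi$ maps $Q$ and $Q'$ onto smooth quadric surfaces in one hyperplane.

These two quadrics are distinct. Otherwise, comparing their rulings, we would have $f\sim f'$ or $f\sim r'$ on $\Gamma$, contrary to \eqref{eq:eps} and Lemma \ref{lem:general}. Therefore $Y=\varphi(X)$ is a hypersurface of degree at least $4$, and its Hilbert function is at least the right side of \eqref{eq:hilb}. Its coordinate ring is a subring of $\bigoplus_kH^0(kM)$. So the two rings coincide and $Y$ is a quartic. Taking $k=3$ gives (a).

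It also follows that $\varphi_*\calo_X=\calo_Y$. By Zariski's main theorem, $\varphi$ is an isomorphism away from its positive-dimensional fibres. It remains to exclude a contracted prime divisor $Z\sim dH-\sum m_iE_i$. Such a $Z$ differs from $Q$ and $Q'$, so all four terms in
\[
0=Z\cdot M^2=Z\cdot f+Z\cdot r+Z\cdot f'+Z\cdot r'
\]
are nonnegative and hence zero. By \eqref{eq:restr}, $d=\mu=\mu'$ and $4d=3\mu+2\mu'$. So $d=\mu=\mu'=0$. But a prime divisor with $d=0$ is some $E_i$, for which $\mu+\mu'=-1$.
\end{proof}

\section{The linear systems $\call_{12}(4,3^{\times5})$ and $\call_{12}(3^{\times6},2)$}\label{sec:BC}

By Proposition \ref{prop:quartic}(a), both systems consist of pullbacks of cubics in $\P^4$. We use the Hankel matrix
\[
A=\begin{pmatrix}z_0&z_1&z_2\\ z_1&z_2&z_3\\ z_2&z_3&z_4\end{pmatrix}.
\]
It has rank one along the standard rational normal quartic, and the secant variety of that curve is the cubic hypersurface $\det A=0$; see \cite[Proposition 9.7]{Har}.

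\subsection{Existence}

\begin{lemma}\label{lem:cubic}
Any five forms $w=(w_0,\dots,w_4)$ of bidegree $(3,1)$ on $\P^1\times\P^1$ satisfy a nonzero cubic relation.
\end{lemma}

\begin{proof}
The condition is closed, so it is enough to prove it on a nonempty open set of quintuples. Send a triple $(\alpha,\beta,\gamma)$ of linear forms in $z_0,\dots,z_4$ to
\[
x_0^2\,\alpha(w)+x_0x_1\,\beta(w)+x_1^2\,\gamma(w).
\]
This is a linear map from a space of dimension $15$ to the forms of bidegree $(5,1)$, a space of dimension $12$. For
\[
w=\bigl(x_1^3y_1,\ x_1^3y_0,\ -x_0x_1(x_1y_0+x_0y_1),\ x_0^3y_1,\ x_0^3y_0\bigr)
\]
it is onto, because $(x_0^3,x_1^3)$ contains all binary quintics. Substitution shows that the rows of $A$ lie in the kernel, so they form a basis of it.

For all nearby $w$ the kernel therefore has a basis forming a $3\times3$ matrix $A_w(z)$ with $\det A_w(z)\neq0$. After substituting $z=w$, this matrix annihilates $(x_0^2,x_0x_1,x_1^2)^{\mathsf T}$. So $\det A_w$ is a cubic relation.
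\end{proof}

\begin{proof}[Existence in case B)]
On $E_1\cong l_1\times\P^1$ the class $M$ has bidegree $(3,1)$. By Lemma \ref{lem:cubic}, some nonzero cubic form vanishes on $\varphi(E_1)$. Its pullback is a nonzero element of $\call_{12}(3^{\times6})$ with multiplicity at least $4$ along $l_1$.
\end{proof}

\begin{proof}[Existence in case C), following \cite{DHRST}]
Since $\call_4(1^{\times7})=0$, the restriction $H^0(M)\to H^0(\calo_{l_7}(4))$ is an isomorphism. So $C=\varphi(l_7)$ is a rational normal quartic, which we may take to be the standard one. The cubic $\det A$ is singular along $C$, and its pullback is a nonzero element of $\call_{12}(3^{\times6},2)$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Uniqueness in case C)]
Let $T$ be a cubic form whose pullback is singular along $l_7$, and let $\Phi$ be the equation of $Y$. The general line $l_7$ misses the closed set in Proposition \ref{prop:quartic}(b). Hence $Y$ is smooth along $C$, and $T|_Y$ vanishes to order two there. So along $C$ the gradient $\nabla\Phi$ has no zeros and $\nabla T=\kappa\nabla\Phi$, where $\kappa$ is a regular section of $\calo_{\P^4}(-1)|_C$. Thus $\kappa=0$, and $T$ is singular along $C$. By B\'ezout's theorem $T$ vanishes on every chord of $C$, so it is a multiple of $\det A$.
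\end{proof}

\begin{proof}[Uniqueness in case B)]
Let $D=3M-E_1$. A section vanishing on $Q$ gives an element of $\call_{10}(3,2,2,3,3,3)$, which is zero by Lemma \ref{lem:split}(b). So restriction to $Q$ is injective. By \eqref{eq:restr}, $D|_Q=2r+\sum t_j$, and its sections are the binary quadratic forms on the pencil $|r|$. It suffices to prescribe two distinct zeros.

The line $l_1$ meets $\Gamma$ in two points $p_1,p_2$. The line of the ruling $f'$ through $p_i$ meets $l_1,l_4,l_5,l_6$, so its strict transform $t'_i$ satisfies $D\cdot t'_i=12-13<0$. Every section of $D$ therefore vanishes at the point $p_i^*=t_i'\cap\Gamma$ of $Q$.

On $\Gamma$ we have $p_i+p_i^*\sim f'$, so $p_1^*\neq p_2^*$. Moving $l_1$ in its ruling moves the points $p_i^*$ but does not change $Q$, $\Gamma$ or the $t_j$. Hence the $p_i^*$ lie on no $t_j$. Finally,
\[
p_1^*+p_2^*\sim2f'-g\sim f'+\varepsilon\not\sim r
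\]
by \eqref{eq:eps} and Lemma \ref{lem:general}. As $r\cdot\Gamma=2$, the two points lie on different members of $|r|$. This determines the binary quadratic form up to a scalar.
\end{proof}

\section{The linear system $\call_{20}(6^{\times5},1)$}\label{sec:D}

\subsection{Existence}

Consider the sextics
\[
w_1=q_{235}\,q_{134}\,q_{124},\qquad w_2=q_{234}\,q_{135}\,q_{124},\qquad w_3=q_{234}\,q_{134}\,q_{125}.
\]
They lie in $\call_6(2^{\times4},1)$ and have no common factor. They define the map
\[
\psi=(w_1:w_2:w_3)=\Bigl(\frac{q_{235}}{q_{234}}:\frac{q_{135}}{q_{134}}:\frac{q_{125}}{q_{124}}\Bigr)\colon\P^3\dashrightarrow\P^2.
\]
This map records the classical projective invariants of the five lines as seen from a variable point; compare \cite{Vaz}.

\begin{lemma}\label{lem:psi}
The map $\psi$ is dominant, and it contracts each of $Q_{234}$, $Q_{134}$, $Q_{124}$, $Q_{123}$ to a point.
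\end{lemma}

\begin{proof}
The first three quadrics go to the coordinate points. Let $i<j\leq3$ and $k\in\{4,5\}$. On $Q_{123}$ the form $q_{ijk}$ cuts out $l_i+l_j+T_k$, where $T_k$ is the pair of lines of the other ruling meeting $l_k$. So the three ratios $q_{ij5}/q_{ij4}$ have the same divisor $T_5-T_4$ on $Q_{123}$, and $\psi$ is constant there.

The quadrics $Q_{235}$ and $Q_{124}$ are general among those containing $l_2$, so they meet transversally along a residual twisted cubic. Each of the other four quadrics occurring in the $w_i$ shares two skew lines with one of these two, and hence meets it only in lines. So at a general point of the twisted cubic, $w_1/w_2$ and $w_2/w_3$ are local equations of $Q_{235}$ and $Q_{124}$. Their differentials are independent there, and $\psi$ is dominant.
\end{proof}

\begin{proof}[Existence in case D)]
The general line $l_6$ misses the common zeros of the $w_i$. So its image under $\psi$, counted with the degree of $\psi|_{l_6}$, is a plane sextic $\{G=0\}$. The form $G(w_1,w_2,w_3)$ vanishes on $l_6$, is nonzero by Lemma \ref{lem:psi}, and thus lies in $\call_{36}(12^{\times4},6,1)$.

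Let $\{q=0\}$ be one of the four contracted quadrics, with image point $P$. The line $l_6$ meets it twice, so $G$ is singular at $P$. Linear forms vanishing at $P$ pull back to multiples of $q$, so $q^2$ divides $G(w_1,w_2,w_3)$. Each of $l_1,\dots,l_4$ lies on three of the four quadrics, and $l_5,l_6$ lie on none. Therefore
\[
\frac{G(w_1,w_2,w_3)}{(q_{123}\,q_{124}\,q_{134}\,q_{234})^2}
\]
is a nonzero element of $\call_{20}(6^{\times5},1)$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Uniqueness in case D)]
Let $D=20H-6(E_1+\dots+E_5)-E_6$. A section vanishing on $Q$ gives an element of $\call_{18}(5,5,5,6,6,1)$. By Lemma \ref{lem:split}(a), since $72<51+22$, this element is divisible by $q_{145}q_{245}q_{345}$. The quotient lies in $\call_{12}(4,4,4,3,3,1)$ and is divisible by $q_{123}$, since $48<36+14$. What remains lies in $\call_{10}(3^{\times5},1)$, which is zero by Lemma \ref{lem:split}(b). So restriction to $Q$ is again injective.

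By \eqref{eq:restr},
\[
D|_Q=2r+4(t_1+\dots+t_4)-t_5-t_6.
\]
Its sections are the binary quadratic forms on $|r|$ vanishing at the members which contain $t_5$ and $t_6$. These two members are different, because
\[
r-t_5-t_6=f+g-e_1-\dots-e_4
\]
is not effective for four general points. Hence $h^0(D)\leq1$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
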